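\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\begin{center}
{\large\bf Exact instability of the critical behavior of disordered systems\\
with respect to replica symmetry breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The stability of the critical behavior of $p$-component systems with a random transition temperature against replica symmetry breaking is studied beyond the loop expansion. Exact inequalities for the renormalized vertices are proved on a lattice of any dimension. They imply that the replicon eigenvalue of a disorder-induced replica symmetric fixed point is never positive, and that it is negative if the heat capacity exponent is negative. The fixed point of the three-dimensional disordered Ising model is therefore unstable, contrary to the existing two-loop results. An error in the two-loop $\beta$ functions is located, and the replicon series is obtained to four loops. For multicomponent systems, conformal perturbation theory identifies the threshold dimension for replica symmetry breaking with the dimension at which the heat capacity exponent of the homogeneous system vanishes. Just above it, to leading order, smooth increasing seed functions flow to a one-step fixed point with $\nu=2/d$ and the universal step coordinate $C^2/2$, provided that the operator product coefficient $C$ of the energy satisfies $0<C^2<2$.
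\end{abstract}

\section{Introduction}

In the renormalization group theory of systems with quenched disorder, averaging over impurities produces an interaction between replicas of the order parameter \cite{1}. If the heat capacity of the homogeneous system diverges, this interaction is relevant \cite{2} and leads to a new, replica symmetric (RS) fixed point. Dotsenko, Harris, Sherrington and Stinchcombe \cite{3} argued that local energy minima may add terms with replica symmetry breaking (RSB). To first order in $\varepsilon=4-d$, they found that the RS point is unstable against such terms. They also found a line of one-step fixed points with nonuniversal exponents. Dotsenko and Feldman \cite{4} showed in the same approximation that general seed functions flow to strong coupling. The instability was also found for the two-dimensional Potts model \cite{5}, and it was formulated in terms of replicon modes in \cite{6}.

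Calculations in fixed dimension gave the opposite answer. With Pad\'e--Borel summation of two-loop series, the RS point of the three-dimensional Ising model was found to be stable against one-step \cite{7} and continuous \cite{8} RSB, with the eigenvalue $+0.21$. Prudnikov and Prudnikov \cite{9} extended this calculation to $3\le d<4$. They concluded that RSB matters only above the threshold dimensions $d_c=3.986$, $3.10$ and $3.999$ for $p=1$, $2$ and $3$. To my knowledge, \cite{8,9} remain the most advanced treatments of the problem in these dimensions.

However, neither approximation is controlled at $d=3$. In this paper the sign of the eigenvalue is determined without a loop expansion, and it is opposite to that of \cite{7,8,9}. The starting point is the known relation between the disorder vertex and the sample-to-sample variance of the susceptibility \cite{10}. This variance is analyzed with the methods of the theory of noise sensitivity \cite{11} and disorder chaos \cite{12}. The probabilistic inequalities used are standard there; what is new is their consequence for the replica renormalization group. The paper also corrects the perturbation series, extends them by two orders, and redetermines the threshold dimensions and the behavior just above them.

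\section{The model and the calculation procedure}

Consider a periodic lattice of $N=L^d$ sites with the Hamiltonian
\begin{equation}\label{H}
H=\frac12\sum_{\langle zz'\rangle}(\phi_z-\phi_{z'})^2+
\sum_z\Big[\frac12(\tau-t_z)\phi_z^2+\frac v4(\phi_z^2)^2\Big],
\qquad \phi_z\in\mathbb R^p .
\end{equation}
The $t_z$ are independent centered Gaussian variables. An arbitrary upper bound is imposed on $|\phi_z|$, so that all averages converge and all derivatives used below are bounded. This bound does not enter the resulting inequalities. Let $\mathcal Z(t)$ be the partition function of a sample. Its susceptibility is
\begin{equation}
F(t)=\langle O\rangle_t,\qquad O=\frac1{pN}\Big(\sum_z\phi_z\Big)^2 .
\end{equation}

The replica Hamiltonian contains the interaction $\frac14\sum_{ab}(v\delta_{ab}-\frac12u_{ab})\phi_a^2\phi_b^2$. Here $u_{ab}$ is a Parisi matrix with off-diagonal function $u(x)$ and diagonal $u(1)$. The physical seed functions are nonnegative and nondecreasing \cite{3}. Let $u(x)$ take the values $u_0\le\dots\le u_K$, with the step from $u_j$ to $u_{j+1}$ at $x_j$. Ordinary quenched disorder of variance $u$ is the case $K=0$.

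For $n\to0$ replicas, this theory has the standard representation by nested Gaussian averages \cite{13}. Put $\Phi_K=\ln\mathcal Z$ and $F_K=F$, and define
\begin{equation}\label{rec}
\begin{aligned}
\Phi_j(t)&=x_j^{-1}\ln\E_\zeta\, e^{x_j\Phi_{j+1}(t+\zeta)},\\
F_j(t)&=\E_\zeta\big[F_{j+1}(t+\zeta)\,e^{x_j[\Phi_{j+1}(t+\zeta)-\Phi_j(t)]}\big].
\end{aligned}
\end{equation}
The $\zeta_z$ are independent Gaussian variables of variance $u_{j+1}-u_j$. For $x_j=0$ both formulas become plain averages. Let $t^{(0)}$ be Gaussian with variance $u_0$, and let $t^{(j+1)}=t^{(j)}+\zeta$, with $\zeta$ weighted as in the second line of (\ref{rec}). The mean susceptibility $\chi=\E F_j(t^{(j)})$ does not depend on $j$. For two different replicas with $u_{ab}=u_j$,
\begin{equation}
\langle O_aO_b\rangle-\chi^2=\Var F_j(t^{(j)})\equiv V_j .
\end{equation}

Each replica has its own $O(p)$ symmetry. The left-hand side is therefore the connected four-point function at zero momenta, equal to $-2\chi^4\Gamma^{(4)}_{ab}/N$. The field renormalization factor is $\chi/\xi^2$, where $\xi$ is the correlation length. Hence the off-diagonal renormalized vertices, with the sign and normalization of \cite{9}, are the $L\to\infty$ limits of
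\begin{equation}\label{gV}
g_j=\frac J2\,\frac{NV_j}{\xi^d\chi^2},\qquad
J=\int\frac{d^dk}{(2\pi)^d}\frac1{(k^2+1)^2}.
\end{equation}
A ratio of vertices is thus a ratio of variances. The diagonal vertex is denoted by $\tilde g$.

Take any seed with $V_0>0$. Create a new step at a point $x'$ of its lowest plateau by reducing $u(x)$ to $\rho u_0$ for $x<x'$, where $0\le\rho\le1$. Let $q(\rho)$ be the ratio of the renormalized vertices to the left and to the right of the new step. For an RS seed this is the one-step model of \cite{9}, with $x_0=x'$ and $q=g_0/g_1$. The next two statements hold for every $L$, $\tau$ and lattice dimension.

\medskip\noindent
{\bf Statement A.} {\it For every $p$ there are numbers $w_k\ge0$ with $\sum_{k\ge1}w_k=1$ such that, for $x'=0$,
\begin{equation}\label{A1}
q(\rho)=\sum_{k\ge1}w_k\rho^k\le\rho .
\end{equation}
For every $x'$, as $\rho\to1$,
\begin{equation}\label{A2}
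1-q(\rho)=A\,(1-\rho)+o(1-\rho),\qquad A=\sum_{k\ge1}kw_k\ge1 .
\end{equation}}

In other words, the relative height of a small step is never smaller in the renormalized vertices than in the seed.

\medskip\noindent
{\it Proof.} The new step leaves $F_0$ and $\Phi_0$ unchanged. It adds one operation (\ref{rec}), with parameter $x'$ and variance $\delta=(1-\rho)u_0$. Denote the quantities on the new level by $F_-$, $t^-$ and $V_-$. Expand $F_0$ in orthonormal Hermite polynomials of $N$ variables and set
\[
F_0(t)=\sum_\mu c_\mu h_\mu(t/\sqrt{u_0}),\qquad
w_k=V_0^{-1}\sum_{|\mu|=k}c_\mu^2 .
\]
These numbers are nonnegative, and their sum over $k\ge1$ is one.

For $x'=0$ there is no weight, so $t^{(0)}$ keeps its distribution. Also $\E F_-^2=\E F_0(t)F_0(t')$, where $t$ and $t'$ have variance $u_0$ and correlation coefficient $\rho$. Mehler's formula gives $V_-=\sum_{\mu\ne0}c_\mu^2\rho^{|\mu|}$, which is (\ref{A1}).

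For general $x'$, the function $F_-(t^-)$ is the conditional mean of $F_0(t^{(0)})$ given $t^-$. The difference of their variances is therefore the mean conditional variance. Since $\zeta$ is of order $\sqrt\delta$ and the weight tends to one, the conditional variance is $\delta\,|\nabla F_0(t^-)|^2+o(\delta)$, uniformly in $t^-$. Thus $A=u_0\E|\nabla F_0|^2/V_0$ for every $x'$. The rule $\partial_zh_\mu=\sqrt{\mu_z}\,h_{\mu-e_z}$ turns this into $\sum kw_k$. The bound $A\ge1$ is the Gaussian Poincar\'e inequality. $\square$

\medskip
For an RS seed with variance $V$ and vertex $g$, translation invariance gives $\E\,\partial F/\partial t_z=-N^{-1}\partial_\tau\chi$. Together with (\ref{gV}), this yields
\begin{equation}\label{w1}
w_1=\frac{u\,(\partial_\tau\chi)^2}{NV}
=\frac{Ju}{2g}\,\xi^{-d}\,(\partial_\tau\ln\chi)^2 .
\end{equation}
For Ising and XY systems this single RS quantity controls the RSB perturbation.

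\medskip\noindent
{\bf Statement B.} {\it Let $p=1$ or $2$, let the seed be RS, and put $\theta(r)=(1-r)/(1+r)$. Then the constant $A$ and the function (\ref{A1}) satisfy
\begin{equation}\label{B}
A\ge\frac12\ln\frac1{w_1},\qquad
q(\rho)\le\frac{w_1^{\,\theta(\sqrt\rho)}}{1-\sqrt\rho}\quad(\rho<1).
\end{equation}}

\noindent
{\it Proof.} The argument is that of \cite{11}. Let $T_r$ be the Ornstein--Uhlenbeck operator, which multiplies $h_\mu$ by $r^{|\mu|}$. It preserves positivity and the mean. Put
\[
f=\partial F/\partial t_z=\tfrac12\big(\langle O\phi_z^2\rangle_t-\langle O\rangle_t\langle\phi_z^2\rangle_t\big).
\]
The Hermite expansion and translation invariance give
\begin{equation}\label{qp}
q'(r)=\frac{uN}{V}\,\|T_{\sqrt r}f\|_2^2 ,
\end{equation}
with norms taken in the Gaussian measure.

By the Griffiths--Ginibre inequality \cite{14}, $\phi_{z'}\cdot\phi_{z''}$ and $\phi_z^2$ have nonnegative covariance in any ferromagnet with $p\le2$ and $O(p)$-invariant single-site weights. Hence $f\ge0$ for all $t$. For $0<\sigma\le1$, the function $k=T_{\sqrt\sigma}f$ is also nonnegative, so $\|k\|_1=\E f$. Nelson's hypercontractive inequality \cite{15}, followed by H\"older's inequality, gives
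\[
\|T_{\sqrt r}k\|_2\le\|k\|_{1+r}\le\|k\|_1^{\theta(r)}\|k\|_2^{1-\theta(r)} .
\]
By (\ref{qp}) and $q'(0)=w_1$, this means
\begin{equation}\label{int}
q'(r\sigma)\le w_1^{\theta(r)}\,q'(\sigma)^{1-\theta(r)} .
\end{equation}

Take $\sigma=1$ and integrate over $r$. Since $A\ge1\ge w_1$ and $\theta(r)\ge(1-r)/2$,
\[
1\le A\int_0^1w_1^{(1-r)/2}\,dr\le\frac{2A}{\ln(1/w_1)} .
\]
This is the first bound. For the second, take $r=\sigma=\sqrt\rho$ in (\ref{int}). Convexity of $q$ gives $q'(\sigma)\le1/(1-\sigma)$ and $q(\rho)\le q'(\rho)$. $\square$

\medskip
For comparison with \cite{7,8,9}, the perturbation series is also needed. At $x_0=0$ the vertex $g_0$ does not affect $\tilde g$ and $g_1$. Its own $\beta$ function, called $\beta_2$ in \cite{9}, has the form
\begin{equation}\label{b0}
\beta_0=-\frac{dg_0}{d\ln\xi}=g_0\sum_{k\ge0}P_k(\tilde g,g_1)\,g_0^k .
\end{equation}

Take a diagram for $\Gamma^{(4)}_{ab}$ with $a$ and $b$ in different blocks, and cut every $g_0$ vertex into its two $\phi^2$ halves. The diagram separates into two two-point diagrams and some vacuum parts. Each vacuum part carries a factor $x_0$, so diagrams containing one drop out. The group factor of a two-point diagram is the product of the factors of its skeleton self-energy parts. Renormalization only inserts subdiagrams and preserves this property. The $P_k$ are therefore series in the skeleton factors, with coefficients independent of $p$. With $s=p+2$, $g=g_1$ and $U=\tilde g+g$, the factors through fourth order are
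\begin{align*}
X&=sU-2g,\qquad Y=s(U^2-2Ug)+2g^2,\\
Z&=s(s+6)(U^3-3U^2g)+24sUg^2-16g^3,\\
W_1&=s(s^2+2s+12)(U^4-4U^3g)+24s(s+3)U^2g^2-80sUg^3+40g^4,\\
W_2&=s(5s+12)(U^4-4U^3g)+12s(2s+7)U^2g^2-88sUg^3+44g^4 .
\end{align*}

At $g_0=g$, Eq.~(\ref{b0}) must reduce to the RS function $\beta_g$. For $d=3$ and arbitrary $p$ and $n$, this function is given by Eq.~(2.15) and Table~III of \cite{16}, where $\bar u=-(8+pn)g$ and $\bar v=(8+p)U$. At each order up to the third, the monomials in $X,Y,Z$ are linearly independent polynomials in $s$ when $g=0$. Matching successive powers of $g$ thus fixes all coefficients through four loops, once the fourth-order part of $P_0$ is known.

That part follows from its value at $g=0$ and one further identity. To first order in $g$, the number $n$ enters the skeleton factors only through $X\to X-png$. At this order, attaching a closed replica multiplies a $\phi^2$ insertion and the vertex $g$ by the same factor. The term $P_0$ describes the renormalization of two such insertions. Hence the coefficient of $-png$ in $\beta_g/g$ equals $\frac12\partial P_0/\partial X$ at $g=0$. The result for $d=3$ is
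\begin{equation}\label{P}
\begin{aligned}
P_0={}&-1+2X-\tfrac{92}{27}Y+1.24378XY+2.02753Z\\
&-0.86068XZ+5.22872Y^2+1.34073W_1-7.17220W_2,\\
P_1={}&-4+8X-1.15505X^2-32.7973Y\\
&-0.29409X^3+22.6903XY+23.1236Z,\\
P_2={}&-\tfrac{16}3+38.2758X-39.5114X^2-240.724Y,\\
P_3={}&-15.4586+199.949X,\qquad P_4=-65.855 .
\end{aligned}
\end{equation}
Linearizing the flow of $g_0/g_1$ about one gives
\begin{equation}\label{kappa}
\frac{d\ln A}{d\ln\xi}=-\kappa,\qquad
\kappa=\frac{\partial\beta_0}{\partial g_0}\Big|_{g_0=g}-\frac{\beta_g}{g}=\sum_{k\ge1}kP_kg^k .
\end{equation}

These coefficients can be checked independently. At $U=0$ the model has $O(pn)$ symmetry, and the RSB perturbation belongs to the same rank-four multiplet as the anisotropy $U$. Therefore $\kappa=\partial\beta_U/\partial U-\beta_g/g$ there. Equations (\ref{P}) give
\[
\kappa|_{U=0}=-4g-\tfrac{80}3g^2-269.69g^3-3200.5g^4 .
\]
The same coefficients follow from the function $\beta_U$ of \cite{16} (Eq.~(2.16) and Table~IV), which was not used above. In particular, the last two are $-9^3(0.64380517-0.27385517)$ and $-9^4(0.76706177-0.27925724)$.

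\section{Calculation results}

A fixed point is called stable if all eigenvalues of the matrix $\partial\beta_i/\partial g_j$ have positive real parts. As in \cite{9}, the homogeneous point is of the first type, the RS point with $g_0^*=g_1^*>0$ is of the second type, and the points with $g_0^*=0<g_1^*$ are of the third type.

To pass from Statements A and B to eigenvalues, I use the assumptions on which such a stability analysis itself rests. The limit $L\to\infty$ exists and depends smoothly on the seed. The vertices obey renormalization group equations that are smooth near the fixed point, with the usual power laws for $\chi$ and $\xi$. Finally, the fixed point is reached from some seed of the kind considered above. The inequalities survive the limit because their constants do not depend on $L$.

Consider a second-type point that is stable within the RS plane. Its remaining eigenvalue, $\lambda_3$ in \cite{9}, governs $g_1-g_0$. By (\ref{A2}) it is the same for every position of the step, and hence for any superposition of steps. It is the replicon eigenvalue $\lambda_R$, equal to $\kappa$ at the fixed point. The RS trajectory approaches that point as a power of $\xi$, so (\ref{kappa}) gives
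\begin{equation}\label{Axi}
A\simeq\mathrm{const}\cdot\xi^{-\lambda_R}.
\end{equation}
Since $A\ge1$, it follows that
\begin{equation}\label{main1}
\lambda_R\le0 .
\end{equation}
Statement A holds for any number of steps. The same argument therefore applies to the lowest plateau of an RSB fixed point: {\it no step-like fixed point with $g^*(0)>0$ is stable}.

Next, $\partial_\tau\ln\chi$ scales as $\xi^{1/\nu}$. Equation (\ref{w1}) then gives
\begin{equation}\label{wxi}
w_1\sim\xi^{\alpha/\nu},\qquad\alpha=2-d\nu .
\end{equation}
The condition $w_1\le1$ reproduces the bound $\nu\ge2/d$ of \cite{17}. That bound and (\ref{main1}) thus express the slopes of the same convex function $q$ at its two ends. Equation (\ref{wxi}) also shows that the third-type point with $x_0=0$ has the eigenvalue $-\alpha/\nu$ along $g_0$, in agreement with the known rule for decoupled systems \cite{18}.

Suppose that $\alpha<0$. Then the third-type point attracts small $g_0$, so $q(\rho_0)\to0$ as $\xi\to\infty$ for some $0<\rho_0<1$. Jensen's inequality applied to (\ref{A1}) gives
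\[
\rho_0^{\,A}\le q(\rho_0),\qquad
q(\rho)\le q(\rho_0)^{\ln\rho/\ln\rho_0}\quad(\rho_0\le\rho<1).
\]
The first relation forces $A\to\infty$, which excludes $\lambda_R=0$ in (\ref{Axi}). The second shows that $q(\rho)\to0$ for every $\rho<1$. Thus, for any $p$,
\begin{equation}\label{main2}
\alpha<0\quad\Longrightarrow\quad\lambda_R<0 .
\end{equation}
The consequences for particular systems are as follows.

\medskip
1) The three-dimensional disordered Ising model has $g^*>0$ and $\nu=0.683(2)$, so that $\alpha=-0.049(6)$ \cite{16,19}. By (\ref{main2}), {\it its RS fixed point is unstable against RSB}. The value $+0.21$ of \cite{7,8,9} is already excluded by (\ref{main1}), which needs no numerical input.

For this model the instability does not depend on any smoothness of the $\beta$ functions. Equations (\ref{B}) and (\ref{wxi}) give directly, at $x_0=0$ and for any seed ratio $\rho<1$,
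\begin{equation}
g_0/g_1\le\mathrm{const}\cdot\xi^{-\theta(\sqrt\rho)\,|\alpha|/\nu}\to0 .
\end{equation}
An arbitrarily small step therefore carries the system to the third-type point. That point is stable within the one-step space at $x_0=0$, again contrary to \cite{9}. It is unstable against a further step, because its upper plateau is the RS theory itself.

The discrepancy with \cite{7,8,9} is not only a matter of summation. At $d=3$ and $x_0=0$, the function $\beta_2$ of \cite{9} and Eq.~(12b) of \cite{8} exceed the two-loop part of (\ref{b0}), (\ref{P}) by
\begin{equation}\label{err}
\tfrac{16}3\,p\,(\tilde g+g_1)\,g_0\,(g_0-g_1).
\end{equation}
This term vanishes at $g_0=g_1$, so a comparison with RS results cannot detect it. It violates the rule $P_0=d-2/\nu$ \cite{18}, since the two-loop series for $1/\nu$ contains no term $\tilde gg_1$. At the fixed point of \cite{9}, where $U=0.2656$ and $g=0.0812$, it adds $0.115$ to the eigenvalue before summation.

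The corrected series for $p=1$ follows from (\ref{P}) and (\ref{kappa}):
\begin{equation}\label{series}
\begin{aligned}
\lambda_R=-4g\big[1&-(6U-\tfrac{20}3g)+(27.197U^2-110.075Ug+67.423g^2)\\
&-(205.15U^3-1139.31U^2g+1924.81Ug^2-800.12g^3)+\dots\big].
\end{aligned}
\end{equation}
At the same point, the successive terms in the bracket are $1$, $-1.05$, $-0.01$ and $-0.26$. The first correction cancels the leading term of this asymptotic series. Even four loops thus give no reliable sign or magnitude, and I quote no summed value. The sign is fixed by (\ref{main2}).

\medskip
2) For the XY and Heisenberg models, let $y=2/\nu_h-d$, where $\nu_h$ is the exponent of the homogeneous system. At the first-type point every off-diagonal vertex has the eigenvalue $-y$ \cite{2,18}. This point is therefore stable against all RSB perturbations while $y<0$, which includes $d=3$. Let $d_H(p)$ be the dimension at which $y$ changes sign.

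Statements A and B do not apply in noninteger dimensions. Near $d_H$, however, $y$ is a small parameter. The nearly marginal operators are the products $\mathcal E_a\mathcal E_b$, $a\ne b$, of normalized energy operators, with $\mathcal E\times\mathcal E=1+C\mathcal E+\dots$. The square of $\mathcal E_a\mathcal E_b$ contains this operator with coefficient $C^2$. The product of $\mathcal E_a\mathcal E_c$ and $\mathcal E_c\mathcal E_b$, in either order, contains it with coefficient one. After a common rescaling, the couplings obey
\[
\dot G_{ab}=yG_{ab}+\tfrac12C^2G_{ab}^2+\sum_{c\ne a,b}G_{ac}G_{cb}+O(G^3),
\]
where the dot is the derivative with respect to the logarithm $\ell$ of the length scale. The RS case is that of \cite{20}. In Parisi form, to this order,
\begin{equation}\label{flow}
\dot G(x)=(y-2\overline G)G(x)+x_*G^2(x)-\int_0^x[G(x)-G(x')]^2dx',
\qquad x_*=\frac{C^2}2 ,
\end{equation}
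where a bar denotes the integral over $[0,1]$. The product of $\mathcal E_a\mathcal E_b$ with $\mathcal E_b$ gives the thermal exponent, $2/\nu-d=y-2\overline G$.

The line $y=0$ runs from the vicinity of $(d,p)=(3,2)$, where $C^2=0.69$ \cite{21}, to $(4,4)$, where $C^2=8/p=2$. I assume that $0<C^2<4$ between these ends.

Differentiating (\ref{flow}) with respect to $x$ gives $\dot G'=\Lambda G'$, where
\begin{equation}\label{Lam}
\begin{aligned}
\Lambda(x)&=y-2\overline G+2x_*G(x)-2\int_0^x[G(x)-G(x')]\,dx',\\
d\Lambda&=2(x_*-x)\,dG .
\end{aligned}
\end{equation}
Thus $-\Lambda$ is the replicon eigenvalue. The RS point is $G=y/(2-x_*)$, and there
\begin{equation}\label{lH}
\lambda_R=-\frac{C^2}{4-C^2}\,y+O(y^2).
\end{equation}
This point is unstable as soon as it enters the physical region $G>0$. There is no interval of stable RS disordered behavior adjoining the homogeneous one, and the threshold is
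\begin{equation}\label{dc}
d_c(p)=d_H(p),\qquad\text{that is,}\qquad d_c\,\nu_h(d_c,p)=2 .
\end{equation}

Rough numbers follow from the expansion \cite{22}
\[
y=a\varepsilon-b\varepsilon^2+\dots,\qquad
a=\frac{4-p}{p+8},\qquad b=\frac{(p+2)(13p+44)}{(p+8)^3}.
\]
Interpolate it by $y=a\varepsilon-b\varepsilon^2/(1+c\varepsilon)$, and fix $c$ by the three-dimensional values $y=-0.023$ for $p=2$ and $y=-0.190$ for $p=3$ \cite{21}. This gives $d_c(2)\approx3.1$ and $d_c(3)\approx3.7$. The agreement with \cite{9} for $p=2$ is accidental, since there the RS disordered point is stable below the threshold.

\medskip
3) Equation (\ref{flow}) also determines the behavior just above the threshold. Let a fixed point have a jump $\Delta>0$ at $x_j<1$, and let $\Lambda_\pm$ be the rates on its two sides. At fixed $x$, the right-hand side of (\ref{flow}) is quadratic in the value $G(x)$, with derivative $\Lambda$. It vanishes at both ends of the jump, so $\Lambda_++\Lambda_-=0$. With (\ref{Lam}) this gives
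\[
\Lambda_\pm=\pm(x_*-x_j)\Delta .
\]
One of the two plateaus is unstable unless $x_j=x_*$. In the same way, $G(0)>0$ gives $\Lambda(0)=x_*G(0)>0$. Hence the only nonzero nondecreasing step-like fixed point without a growing replicon is
\begin{equation}\label{fp}
G^*(x)=\begin{cases}0,&x<C^2/2,\\ y/(2-C^2),&x>C^2/2,\end{cases}
\qquad \nu=\frac2d .
\end{equation}
It exists if $x_*<1$. This condition holds with a wide margin near the three-dimensional XY model, where $x_*=0.35$.

\medskip\noindent
{\bf Statement C.} {\it Let $y>0$ and $0<x_*<1$. Let the seed be nonnegative and continuously differentiable, with $G'>0$ on $[0,1]$. Then the solution of (\ref{flow}) exists for all $\ell$ and tends to (\ref{fp}) at every $x\ne x_*$.}

\medskip\noindent
{\it Proof.} Local existence holds because the right-hand side is a continuous polynomial map of $C^1[0,1]$. We have $G'(x,\ell)=G'(x,0)e^{\Psi(x,\ell)}$ with $\Psi=\int_0^\ell\Lambda\,d\ell'$, and $G(0)$ keeps its sign. So $G$ remains nonnegative and increasing. Its maximum $D=G(1)$ obeys
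\begin{equation}\label{D}
\dot D=yD-(1-x_*)D^2-\overline{G^2},\qquad 0\le\overline{G^2}\le D^2 .
\end{equation}
Thus $D$ stays between two positive constants. It follows that $\Lambda$ is bounded and the solution is global.

By (\ref{Lam}),
\begin{equation}\label{Psi}
\partial_x\Psi=2(x_*-x)\int_0^\ell G'\,d\ell' ,
\end{equation}
so $\Psi$ increases up to $x_*$ and decreases beyond it. Fix $x\ne x_*$, let $x_m$ be the midpoint between $x$ and $x_*$, and put $R(\ell)=e^{\Psi(x,\ell)}$. Below, $c_1,c_2,\dots$ are positive constants independent of $\ell$.

The increment of $G$ between $x_m$ and $x_*$ is at least $c_1e^{\Psi(x_m,\ell)}$ and at most $D$. Hence $e^{\Psi(x_m,\ell)}\le c_2$. Between $x$ and $x_m$ we have $G'\ge c_3R$. Integrating (\ref{Psi}) over this interval gives
\[
R(\ell)\le c_2\exp\Big(-c_4\int_0^\ell R\,d\ell'\Big).
\]
If the integral diverges, then $R\to0$. If it converges, then again $R\to0$, because $\ln R$ has a bounded derivative. By the monotonicity of $\Psi$, the derivative $G'$ tends to zero uniformly outside any neighborhood of $x_*$.

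Moreover, $\dot G(0)\le\Lambda(0)G(0)$, so $G(0,\ell)\le G(0,0)e^{\Psi(0,\ell)}\to0$. Consequently $G\to0$ for $x<x_*$, and $G-D\to0$ for $x>x_*$. Equation (\ref{D}) becomes $\dot D=yD-2(1-x_*)D^2+o(1)$. Since $D$ is bounded away from zero, $D\to y/(2-C^2)$. $\square$

\medskip
The step coordinate is thus selected by the flow. It is a free parameter in \cite{3,9} because the seed there has a single step. The one-loop equation of \cite{4} has the same quadratic terms with $x_*=4/p>1$, which is why the point (\ref{fp}) does not appear in that work. A step fixed by a ratio of two cubic coefficients is familiar from the mean-field Potts glass \cite{23}. The value $\nu=2/d$ also occurs, to the order calculated, at the continuous RSB point of \cite{5}, where $C=0$.

The replicon modes at (\ref{fp}) are marginal. The omitted terms of order $G^3$ may therefore alter the shape of the step at $\ell\gtrsim y^{-2}$, and Statement C makes no claim about them. Table~1 compares the results with those of \cite{9}.

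\begin{table}[ht]
\caption{Comparison with the two-loop results. The numbers in the last column use published exponents; those for $d_H$ are interpolations.}
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Quantity & Ref.~\cite{9} & This work\\ \hline
$\lambda_3$, type 2 ($p=1$, $d=3$) & $+0.2112$ & negative\\
$\lambda_3$, type 3, $x_0=0$ ($p=1$, $d=3$) & $-0.0392$ & $-\alpha/\nu=0.072(9)$\\
$d_c(1)$ & $3.986$ & unstable already at $d=3$\\
$d_c(2)$ & $3.10$ & $d_H(2)\approx3.1$\\
$d_c(3)$ & $3.999$ & $d_H(3)\approx3.7$\\
Step just above $d_c$ (if $C^2<2$) & nonuniversal & $C^2/2$ at leading order\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions}

The renormalized replica vertices of a system with a random transition temperature satisfy the exact inequalities (\ref{A1}) and (\ref{A2}), and for $p\le2$ also (\ref{B}). Under the usual scaling assumptions, it follows that no disorder-induced RS fixed point has a positive replicon eigenvalue, for any $p$ and in any lattice dimension. The eigenvalue is strictly negative if $\alpha<0$. The instability found in \cite{3} near four dimensions is therefore general, and it is present in the three-dimensional Ising model. The opposite conclusion of \cite{7,8,9} was drawn from short series containing the spurious term (\ref{err}).

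For $p=2$ and $3$, the threshold dimension is given by (\ref{dc}) and depends only on the homogeneous system. Just above it, if $C^2<2$, the leading-order flow has the universal limit (\ref{fp}).

Three questions are left open. They are the magnitude of $\lambda_R$ for the three-dimensional Ising model, the end point of its flow for a general seed function, and the behavior in noninteger dimensions far from both $d_H$ and four.

The instability concerns RSB terms that are present in the Hamiltonian. It does not show that a real magnet generates them, and for $p=1$ a spin glass phase is known to be absent \cite{24}. The RS exponents remain valid for an RS seed. The eigenvalue $\lambda_R$ nevertheless has a direct meaning for such a magnet. The function (\ref{A1}) is the correlation coefficient of the susceptibilities of two samples whose impurity fields have correlation $\rho$. By (\ref{Axi}), two nearly identical samples lose their correlation at $\xi\sim(1-\rho)^{-1/|\lambda_R|}$. The replicon eigenvalue can thus be measured in computer models with ordinary quenched disorder.

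\end{document}
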